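\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{Monotone Lagrangian cobordisms between exotic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which monotone Lagrangians in $\R^{2n}$ are joined by a connected, orientable, monotone Lagrangian cobordism. For tori invariant under an $(n-1)$-dimensional torus of unitary maps, and for their products and suspensions, the parity of the number of Maslov 2 disks through a point turns out to be a complete invariant. Thus Chekanov's tori $T^n_k$ and $T^n_{k'}$ are cobordant exactly when $k\equiv k'$ mod 2, and infinitely many pairwise non-isotopic tori in $\R^6$ are cobordant to the product torus. This disproves a statement of Chekanov from 1997 whose validity was left open by Bisgaard. We also treat arbitrary monotone Lagrangians. Up to cobordism and suspension they form a group under Cartesian product, in which every Lagrangian of minimal Maslov number at least 4 is trivial.
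\end{abstract}

\section{Introduction}

This paper concerns the classification of monotone Lagrangian submanifolds of $\R^{2n}$ up to Lagrangian cobordism, a relation which goes back to Arnol'd \cite{Arn}. For immersed cobordisms the classification is a problem in homotopy theory \cite{Aud}, \cite{El}. Embedded monotone cobordisms are much more rigid: by the work of Biran and Cornea \cite{BC1}, \cite{BC2} they preserve Floer homology. In $\R^{2n}$ Floer homology vanishes, and the natural invariants left are the counts of holomorphic disks of Maslov index 2.

Chekanov \cite{Ch97} stated that a connected monotone cobordism preserves these counts class by class, which would imply that his exotic tori are pairwise non-cobordant. Bisgaard \cite{Bi} observed that the argument needs the homology of an end to inject into that of the cobordism. He proved the statement for \emph{small} cobordisms, whose shadow is less than their bubbling threshold, and left the monotone case open. Without injectivity the argument only controls the total number of disks modulo 2. Is anything else preserved? Can two disks in different classes cancel along a monotone cobordism? How far apart can the two ends be topologically? We show that disks do cancel, and that for a large class of tori nothing but the parity survives.

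\subsubsection*{Setting and notation}
We equip $\R^{2n}=\C^n$ with $\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ and $\omega=d\lambda$. Writing $z_j=\sqrt{a_j/\pi}\,e^{2\pi i\theta_j}$ we have $\lambda=\sum a_j\,d\theta_j$. A Lagrangian $L$ with Maslov class $\mu_L$ is \emph{monotone} if
\[
[\lambda|_L]=\tfrac12\mu_L\in H^1(L;\R).
\]
Any other positive monotonicity constant can be scaled to this one. For $n\geq1$ let $\LL_n$ be the set of closed, connected, orientable, monotone Lagrangians in $\C^n$. We write $L\sim L'$ if there is an embedded Lagrangian cobordism $L'\rightsquigarrow L$ in $\R^2\times\C^n$ which is connected, orientable and monotone. We write $L\simeq L'$ for Hamiltonian isotopy.

For $\alpha\in H_1(L;\Z)$ of Maslov index 2, let $\eta_L(\alpha)\in\Z_2$ be the number of holomorphic disks with boundary class $\alpha$ through a generic point of $L$. Set
\[
d_L:=\sum_\alpha\eta_L(\alpha)\in\Z_2 .
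\]
Then $d_{L\times L'}=d_L+d_{L'}$, and $L\sim L'$ implies $d_L=d_{L'}$ \cite[Remark 2.3.1]{BC1}.

The product torus is $T^n=\{a_1=\dots=a_n=1\}$, and $S^1=T^1$. \emph{Chekanov's suspension} $\Theta L\in\LL_{n+1}$ of $L\in\LL_n$ is the image of $(\text{zero section})\times L\subset T^*S^1\times T^*\R^n$ under the cotangent lift of
\[
(t,x_1,\dots,x_n)\mapsto(e^{x_1}\cos t,e^{x_1}\sin t,x_2,\dots,x_n).
\]
Chekanov's tori are $T^n_k=\Theta^{n-k}T^k$, $1\leq k\leq n$ \cite{Ch96}. Exactly $k$ classes have $\eta_{T^n_k}\neq0$ \cite[Lemma 2.1]{Ch97}, so $d_{T^n_k}=k$ mod 2.

\section{Main results}

\begin{defi}
A torus $L\in\LL_n$ is \emph{symmetric} if it is invariant under an $(n-1)$-dimensional torus subgroup of $U(n)$. We denote by $\mathcal T$ the smallest class which contains the symmetric tori and is closed under products, the suspension $\Theta$ and Hamiltonian isotopy.
\end{defi}

The class $\mathcal T$ contains all the $T^n_k$ and the primitive twist tori of Chekanov and Schlenk \cite{CS}. In each dimension $n\geq3$ it contains infinitely many Hamiltonian isotopy classes. Our first result classifies it up to cobordism.

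\begin{thm}\label{main}
Let $L,L'\in\mathcal T$ have the same dimension $n$. Then
\[
L\sim L'\quad\Longleftrightarrow\quad d_L=d_{L'}.
\]
For $n\geq2$ there are exactly two cobordism classes, those of $T^n_1$ and $T^n_2$.
\end{thm}

The next two results assume nothing about the symmetry or the topology of $L$. We denote by $\bar L\in\LL_n$ the complex conjugate of $L$.

\begin{thm}\label{general}
Every $L\in\LL_n$ satisfies the following.
\begin{enumerate}
\item[a)] $L\times T^2\sim\Theta^2L$.
\item[b)] $L\times\bar L\times T^2_1\sim T^{2n+2}_1$.
\item[c)] If the minimal Maslov number of $L$ is at least 4, then $L\times T^2\times T^2_1\sim T^{n+4}_1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{nonor}
For every $L\in\LL_n$ there is a connected, monotone, non-orientable Lagrangian cobordism between $L\times T^2_1$ and $T^{n+2}_1$.
\end{thm}

\begin{ex}\label{basic}
The simplest new case is $T^3\sim T^3_1$, where three disks on one end become a single disk on the other. The Lagrangian plane
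\[
\Delta:=\{(w,\bar w):w\in\C\}\subset\C^2
\]
meets $T^2$ cleanly in a circle. This circle bounds in $\Delta$, and it represents the difference of the two disk classes of $T^2$. So the two classes become equal in the trace of the surgery along the circle. On the other hand, the surgered Lagrangian is just $\Delta$ with its inner disk rotated once, and hence is isotopic to $\Delta$. It remains to close up the non-compact plane. We do this at a very large scale, and the third factor $S^1$ gives the room to keep everything embedded. The resulting cobordism is the product of a circle and an orientable 3-manifold. In particular it is spin.
\end{ex}

\subsection{Applications to exotic tori}\label{app1}

\begin{cor}\label{chek}
$T^n_k\sim T^n_{k'}$ if and only if $k\equiv k'$ mod 2. If $n\geq3$ and orientability of the cobordism is not required, then all the $T^n_k$ are monotone cobordant.
\end{cor}

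So Chekanov's statement is false in every dimension $n\geq3$. By contrast, no two of the $T^n_k$ are joined by a small cobordism \cite{Bi}. The failure is not limited to finitely many examples.

\begin{cor}\label{infinite}
For every $n\geq3$ there are infinitely many monotone tori in $\R^{2n}$ which are pairwise distinguished by their disk counts $\eta$, and which are all cobordant to $T^n$ in the sense of $\sim$.
\end{cor}

\begin{rem}
The first infinite family of monotone tori in $\R^6$ is due to Auroux \cite{Au}. We use the tori of Brendel \cite{Br}, whose disk counts have the same form as Auroux's. Two-ended cobordisms between the Clifford torus $T^2$ and the Chekanov torus $T^2_1$ were constructed by Haug \cite{Ha} and related to wall-crossing by Hicks \cite{Hi}. Since $d_{T^2}\neq d_{T^2_1}$, those cannot be both orientable and monotone. To our knowledge, no orientable monotone cobordism between tori with different disk counts was known.
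\end{rem}

\subsection{Applications to arbitrary monotone Lagrangians}\label{app2}
Call two elements of $\bigcup_n\LL_n$ \emph{stably cobordant}, $L\approx L'$, if $\Theta^aL\sim\Theta^bL'$ for some $a,b\geq0$. Let $\mathcal G$ be the set of stable cobordism classes.

\begin{cor}\label{group}
Cartesian product makes $\mathcal G$ an abelian group with zero element $[T^2]$ and with $-[L]=[\bar L]$. The parity $d:\mathcal G\to\Z_2$ is a split surjective homomorphism. Every Lagrangian of minimal Maslov number at least 4 represents zero.
\end{cor}

The ends of a small two-ended cobordism have the same $\Z_2$-homology \cite{Bi}. Monotonicity gives no such control, even when Floer homology does not vanish.

\begin{cor}\label{top}
\begin{enumerate}
\item[a)] For every genus $g\geq0$ there is $L\in\LL_3$ diffeomorphic to $S^1\times\Sigma_g$ with $L\sim T^3$.
\item[b)] Let $Q$ be a closed connected orientable manifold of dimension at least 3. The zero section of $T^*Q$ is joined by connected orientable monotone cobordisms to Lagrangians with arbitrarily large first Betti number.
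\end{enumerate}
\end{cor}

By Evans and K\k{e}dra \cite{EK}, every element of $\LL_3$ is diffeomorphic to some $S^1\times\Sigma_g$. So a single cobordism class contains all possible diffeomorphism types.

\subsection{Outlook and questions}
We do not classify all monotone tori, since the proof of Theorem \ref{main} uses the symmetry. We also do not compute $\mathcal G$. Corollary \ref{group} shows that the bordism class of the space of higher Maslov disks, an obvious candidate for a further invariant, is not one.

\begin{question}
Is $d:\mathcal G\to\Z_2$ an isomorphism?
\end{question}

\begin{question}
Is every monotone torus in $\R^6$ cobordant to $T^3_1$ or to $T^3_2$?
\end{question}

\section{Preliminaries on Lagrangian cobordisms}

A Lagrangian cobordism is a properly embedded Lagrangian in $\R^2\times\C^n$ which, outside a compact set, is a union of products of horizontal rays with closed Lagrangians \cite{BC1}. It is a \emph{null-cobordism} if it has just one end. From now on ``null-cobordant'' refers to connected orientable monotone null-cobordisms. We use three standard facts.

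First, an isotopy through monotone Lagrangians is exact, hence Hamiltonian. Hamiltonian isotopic Lagrangians are cobordant by a Lagrangian suspension. In particular unitary maps, such as permutations of factors, do not change cobordism classes.

Second, $w_1=\mu$ mod 2. So a Lagrangian is monotone and orientable as soon as its first homology is generated by loops lying in pieces with these two properties. By Mayer--Vietoris, gluing along a connected end preserves both properties. Hence $\sim$ is an equivalence relation, and a null-cobordant end of a cobordism can be capped off. The relation $\sim$ is compatible with products.

Third, suppose that $X$ and $Y$ meet cleanly along a closed connected manifold $Z$. Their \emph{surgery} $X\#_ZY$ is an embedded Lagrangian. It is obtained by removing small tubular neighborhoods of $Z$ from both and inserting a neck $S\times[0,1]$, where $S$ is the normal sphere bundle of $Z$. For closed $X$ and $Y$ the \emph{trace} of the surgery is a cobordism $X\#_ZY\rightsquigarrow(X,Y)$ with the homotopy type of $X\cup Y$. Away from $Z$ it consists of products of plane curves with $X$ and with $Y$. When $Z$ is a point this is due to Polterovich \cite{Po} and Biran--Cornea \cite{BC1}, and in general to Mak--Wu \cite{MW}. Since $Z$ is connected, the trace is monotone and orientable if $X$ and $Y$ are.

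\subsection{Tubes}
We will place a small Lagrangian in the normal directions of an isotropic submanifold. This idea goes back to Audin--Lalonde--Polterovich \cite{ALP}.

\begin{defi}\label{deftube}
Let $K$ be a closed connected manifold of dimension $k\geq0$, and let $B\subset\C^m$ be a ball around $0$, where $m\geq1$. A \emph{tube} over $K$ is an embedding $\iota:K\times B\to\C^{k+m}$ such that
\begin{enumerate}
\item[a)] $\iota^*\lambda-\lambda|_B$ is exact, and
\item[b)] the Lagrangian planes $d\iota(TK\oplus\R^m)$ along $K\times\{0\}$ have vanishing Maslov class.
\end{enumerate}
For $F\in\LL_m$ and small $\epsilon>0$ we set
\begin{equation}\label{tube}
K*F:=\epsilon^{-1}\iota(K\times\epsilon F)\subset\C^{k+m}.
\end{equation}
\end{defi}

The Liouville and Maslov classes of $K*F$ are pulled back from $F$. So $K*F\in\LL_{k+m}$, and its Hamiltonian isotopy class does not depend on $\epsilon$. We usually drop $\iota$ from the notation.

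The differential $d\iota$ determines, up to homotopy, a unitary trivialization of $(TK\otimes\C)\oplus\C^m$, which we call the \emph{frame}. We say that the tube is \emph{null} if $K$ bounds a compact connected manifold $N$ such that the frame extends to a trivialization of $(TN\otimes\C)\oplus\C^m$ with vanishing Maslov class. Here the outward normal of $N$ is sent to the first basis vector of $\C\times\C^{k+m}$.

\begin{ex}\label{real}
Let $K\subset\R^{k+1}$ be a closed connected hypersurface, $k\geq1$. A tubular neighborhood of $K$ gives an open embedding $K\times(-\delta,\delta)\times\R^{m-1}\to\R^{k+m}$. Its cotangent lift restricts to a tube over $K$.

This tube is null. Let $N$ be the domain bounded by $K$. Rotate the frame by a right angle in the plane spanned by the outward normal and the first direction of $\R^m$. It then becomes, up to a constant matrix, the restriction of the constant real frame of $N$.

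For the unit circle we get $K*F\simeq\Theta F$. Where $K$ is flat we may take $\iota$ to be affine. Thus if $K$ agrees with $\R^k$ near the origin, then $K*F$ agrees with $\R^k\times F$ in a ball whose radius tends to infinity as $\epsilon\to0$. A unitary map replaces $\R^k$ by any other Lagrangian subspace of $\C^k$.
\end{ex}

\begin{lemma}\label{tubes}
Let $F\in\LL_m$ and let $K$ be a tube of dimension $k$.
\begin{enumerate}
\item[a)] If $F\sim F'$ then $K*F\sim K*F'$.
\item[b)] For suitable tubes over $K$ and over $K\times K'$ we have
\[
(K*F)\times F'\simeq K*(F\times F'),\qquad K*(K'*F')\simeq(K\times K')*F'.
\]
These tubes are null if the original tube over $K$ is null.
\item[c)] If $K$ is null and $k\geq1$, then $K*F$ is null-cobordant and $K*F\sim\Theta^kF$.
\end{enumerate}
Consequently
\begin{equation}\label{rules}
\Theta^aF\times\Theta^bF'\sim\Theta^{a+b}(F\times F'),\qquad\Theta(K*F)\sim\Theta^{k+1}F,
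\end{equation}
where the second relation holds for every tube, null or not.
\end{lemma}

\begin{proof}
For a), apply (\ref{tube}) to the cobordism, using $\mathrm{id}_{\R^2}\times\iota$.

For b), use the tubes $\iota\times\mathrm{id}$ and $(x,x',\zeta)\mapsto\iota(x,\delta\,\iota'(x',\zeta/\delta))$ with $\delta$ small. The frame of the second is homotopic to the composition of the frames of $\iota$ and $\iota'$. So if the frame of $\iota$ extends over $N$, then the new frames extend over $N$ and $N\times K'$.

For c), attach a cylindrical end to $N$ and map it to $(\text{ray})\times K$. The extended frame is a formal isotropic immersion of $N$ into $\C^{1+k+m}$. Apply Gromov's h-principle for isotropic immersions into the contact manifold $\C^{1+k+m}\times\R$, relative to the end \cite{EM}. After projecting we get an exact isotropic immersion of $N$ with the prescribed frame. As $m\geq1$, a generic such immersion is an embedding. The isotropic neighborhood theorem, again relative to the end, extends $(\text{ray})\times\iota$ to an embedding of $N\times B'$, for a smaller ball $B'$. This embedding has both properties of Definition \ref{deftube}. Formula (\ref{tube}) now gives a null-cobordism of $K*F$.

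Next let $K_0=\partial N_0$ and $K_1=\partial N_1$ be two null tubes of dimension $k$. Multiply the frame of $N_0$ by $-1$ in the first coordinate, so that $K_0$ becomes a negative end. Join $N_0\times[0,1]$ and $N_1\times[0,1]$ by a 1-handle. Put $r=1+k+m$. Since $U(r+1)$ is connected, the frames, stabilized once, extend over the handle, and the Maslov class still vanishes. This gives a once stabilized frame on $N_0\#N_1$. It can be destabilized relative to the boundary, because $U(r+1)/U(r)=S^{2r+1}$ and $k+1\leq 2r$. The construction above, applied to $N_0\#N_1$, shows that $K_0*F\sim K_1*F$.

Finally, by b) and Example \ref{real}, $\Theta^kF$ comes from a null tube over a $k$-torus. This proves c), and (\ref{rules}) follows.
\end{proof}

\subsection{Symmetric tori}
Let $\one=(1,\dots,1)$ and let $\nu\in\Z^n$ be primitive. Put
\[
T_\nu=\{\theta:\nu\cdot\theta=0\}\subset(\R/\Z)^n,\qquad I_\nu=\{t\in\R:1+t\nu_j>0\text{ for all }j\}.
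\]
The quotient of $\{a=\one+t\nu,\ t\in I_\nu\}$ by $T_\nu$ is the cylinder $I_\nu\times\R/\Z$. It has coordinates $t$ and $\varphi=\nu\cdot\theta$, and area form $dt\wedge d\varphi$. If $I_\nu$ has length greater than 1, choose an embedded curve $\gamma$ in the cylinder which bounds a disk of area 1, and set
\[
Y(\nu):=\{a=\one+t\nu,\ (t,\nu\cdot\theta)\in\gamma\}.
\]
The orbit of a circle subgroup $\xi$ of $T_\nu$ has area $\xi\cdot\one$ and Maslov index $2\,\xi\cdot\one$. A lift of $\gamma$ which bounds a lifted disk has area 1 and Maslov index 2. Hence $Y(\nu)\in\LL_n$. Its Hamiltonian isotopy class is independent of $\gamma$.

\begin{lemma}\label{list}
Every symmetric torus is Hamiltonian isotopic to $T^n$ or to some $Y(\nu)$, where $\nu$ has a positive entry and all $\nu_j\geq-1$.
\end{lemma}

\begin{proof}
After a unitary map, $L$ is invariant under some $T_\nu$. Comparing the area and the Maslov index of the orbits shows that $a(L)$ lies on the line $\one+\R\nu$. A unitary map which fixes a Lagrangian pointwise is the identity, so $T_\nu$ acts effectively on $L$. An effective action of a torus on a torus is free \cite{CM}. So $L$ is the preimage of an embedded circle in the smooth part of the reduced space. That smooth part is the cylinder above, possibly with a point added at one or both ends. After a Hamiltonian isotopy the circle avoids these points.

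If the circle is not contractible in the cylinder, it is Hamiltonian isotopic to some $\{t=t_0\}$. Then $L$ is isotopic to a monotone product torus, which must be $T^n$. If it is contractible, monotonicity forces it to enclose area 1, so $L=Y(\nu)$.

We may replace $\nu$ by $-\nu$. If $\nu$ has entries of both signs, the length of $I_\nu$ is $1/\max\nu_j+1/\max(-\nu_j)$. This exceeds 1 only if one of the two maxima equals 1.
\end{proof}

\section{Proofs}
We first deduce the applications from Theorems \ref{main}, \ref{general} and \ref{nonor}. The proofs of those theorems do not use the applications.

\subsection{Proofs of results from Sections \ref{app1} and \ref{app2}}

\begin{proof}[Proof of Corollary \ref{chek}]
The first claim follows from Theorem \ref{main} and $d_{T^n_k}=k$. For $n\geq3$ we have $T^n_2\sim T^{n-2}_1\times T^2_1$ by (\ref{rules}). Theorem \ref{nonor} joins this torus to $T^n_1$.
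\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
For $k\geq1$ let $Y_k=Y(k,-1,-1)\subset\C^3$, with coordinates $(z,x,y)$. We count its Maslov 2 disks for the standard complex structure, by the method of \cite{Au}. Write $T=T_{(k,-1,-1)}$.

The $T$-invariant function $f=xy/z^k$ identifies the reduced cylinder with $\C^*$. So $f(Y_k)$ is a curve $\Gamma$ bounding a disk $D\subset\C^*$. Fix $f_0$ in the interior of $D$. The winding numbers of $z$, $x$ and $f-f_0$ identify $H_1(Y_k;\Z)$ with $\Z^3$. The form
\[
\frac{dz\wedge dx\wedge dy}{z\,(xy-f_0z^k)}=\frac{dz}{z}\wedge\frac{dx}{x}\wedge\frac{df}{f-f_0}
\]
has null-homotopic phase on $Y_k$. Hence a holomorphic disk $u$ has Maslov index 2 exactly when $z\,(xy-f_0z^k)$ has a single simple zero along $u$. There are two cases.

If $z\circ u$ has no zero, then $f\circ u$ is an isomorphism onto $D$, and $x$ and $y$ do not vanish. The boundary class is $(0,0,1)$.

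If $z\circ u$ has a zero, we put it at $0\in\D$. Then $f\circ u$ omits the value $f_0$ and has a single pole, of order $k$. So $f\circ u(\zeta)=\psi(\zeta^k)$, where $\psi$ is an isomorphism onto the complement of the interior of $D$ in $\C P^1$ with $\psi(0)=\infty$. Each of the $k$ simple zeros of $f\circ u$ is a zero of exactly one of $x$ and $y$. If $j$ of them are zeros of $x$, the boundary class is $(1,j,-k)$.

In both cases $f\circ u$ and the distribution of the zeros determine $u$ up to the action of $T$. Indeed, two such disks differ by a holomorphic map $\D\to T_\C$ with boundary values in $T$, and such a map is constant. Every distribution occurs: choose any lift of $f\circ u$ with these zeros, and move its boundary into $Y_k$ by a holomorphic map $\D\to T_\C$, found by solving a Dirichlet problem.

All these disks are regular. The action of $T_\C$ is locally free along $u$, so it spans a trivial rank 2 subbundle of $u^*T\C^3$ with constant boundary condition. The quotient line bundle has Maslov index 2. The same splitting shows that evaluation at a boundary point is a submersion. We conclude that
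\[
\eta_{Y_k}(0,0,1)=1,\qquad\eta_{Y_k}(1,j,-k)=\binom kj\bmod2,
\]
and that all other counts vanish.

The largest integer dividing the difference of two distinct classes with $\eta\neq0$ is therefore $k$. The same is true for $Y_k\times T^{n-3}$, so these tori are pairwise distinguished by $\eta$. Their parity is $1+2^k+(n-3)\equiv n$. By Theorem \ref{main} they are all cobordant to $T^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{group}]
By Lemma \ref{tubes} a) and (\ref{rules}), $\approx$ is an equivalence relation compatible with products. By Theorem \ref{general} a), $[T^2]=2[S^1]$ is a neutral element. Since $T^n_1\approx S^1$, part b) reads $[L]+[\bar L]+[S^1]=[S^1]$, and part c) reads $[L]+[S^1]=[S^1]$. Adding $[S^1]$ gives $[L]+[\bar L]=0$ and $[L]=0$ respectively.

Finally $\Theta L\times S^1\sim L\times T^2_1$, so $d_{\Theta L}=d_L$. Hence $d$ descends to a homomorphism on $\mathcal G$, and $1\mapsto[S^1]$ splits it.
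\end{proof}

\begin{proof}[Proof of Corollary \ref{top}]
For a), embed $\Sigma_g$ in $\R^3$. By Example \ref{real}, Lemma \ref{tubes} and Theorem \ref{general} a) we have $\Sigma_g*S^1\sim\Theta^2S^1\sim T^3$.

In b), monotonicity refers to the canonical 1-form and to the Maslov class of the vertical polarization. Let $n=\dim Q$. Take a sphere $K\subset\R^{n-1}$ which agrees with $\R^{n-2}$ near the origin, and put $Y=K*T^2\subset\C^{n-2}\times\C^2$. The Lagrangian subspace $\Pi=i\R^{n-2}\times\Delta$ meets $\R^{n-1}$ only at the origin. So for small $\epsilon$ it meets $Y$ cleanly in the circle $T^2\cap\Delta$.

By Lemma \ref{tubes}, $Y$ has a null-cobordism, which lies in $\R^2\times B$ for some ball $B\subset\C^n$. Rescaling the fibers of $T^*Q$ produces any number of disjoint symplectic embeddings $(B,\Pi\cap B)\to(T^*Q,Q)$. In each of them perform the surgery with $Y$, and cap off the end $Y$ of its trace. The circle has codimension at least 2 and $b_1(Y)\geq2$. By Mayer--Vietoris each surgery raises $b_1$ by at least 1.
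\end{proof}

\subsection{Proofs of Theorem \ref{general} a) and Theorem \ref{main}}
Both rest on the next proposition. Its starting point is the familiar description of a fibered Dehn twist as a surgery, see \cite{MW}.

\begin{prop}\label{spin}
Let $F\in\LL_m$ and $X_0=F\times\Delta\subset\C^{m+2}$. Let $\xi\in\Z^{m+2}$, and let $\phi_\sigma$, $\sigma\in\R/\Z$, be the circle action generated by $H=\xi\cdot a$. Suppose that
\begin{enumerate}
\item[a)] $H|_{X_0}$ is proper and bounded below,
\item[b)] $c$ is a regular value of $H|_{X_0}$, and $Z=X_0\cap H^{-1}(c)$ is connected,
\item[c)] $(\sigma,z)\mapsto\phi_\sigma(z)$ embeds $\R/\Z\times Z$ onto a monotone Lagrangian $Y$.
\end{enumerate}
Then $Y\sim\Theta^2F$.
\end{prop}

\begin{proof}
Choose a ball $B$ centered at the origin which contains $X_0\cap\{H\leq c+1\}$ in its interior. By Example \ref{real} there is a null tube over a 2-sphere $K$ such that, after a permutation of the coordinates, $X=K*F$ agrees with $X_0$ in $B$. By Lemma \ref{tubes}, $X$ is null-cobordant and $X\sim\Theta^2F$.

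Put $s=H-c$. For small $\delta>0$ the set $X_\delta=X_0\cap\{|s|<\delta\}$ is a collar $Z\times(-\delta,\delta)$, and the action embeds $\R/\Z\times X_\delta$ onto a submanifold $C\subset B$. Since $X_0$ is Lagrangian and $H$ generates the action, $\omega|_C=ds\wedge d\sigma$. So $C$ is coisotropic. It fibers over the annulus $A=(-\delta,\delta)\times\R/\Z$ with fiber $Z$. The preimages of the curves $\{\sigma=0\}$ and $\{s=0\}$ are $X\cap C$ and $Y$.

These two curves cross once. The trace of their surgery is a Lagrangian surface in $\R^2\times A$. We may assume that over $|s|\geq\delta/2$ it is the product of a plane curve $\ell$ with $\{\sigma=0\}$. Take its preimage in $\R^2\times C$ and add $\ell\times(X\setminus C)$. The result is an embedded cobordism
\[
V:X'\rightsquigarrow(X,Y)
\]
with the homotopy type of $X\cup Y$. Since $Z$ is connected, $V$ is monotone and orientable. Capping off the end $X$ shows that $Y\sim X'$.

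It remains to identify $X'$. It agrees with $X$ outside $C$, and inside $C$ it is the preimage of an arc which winds once around $A$. After a small isotopy with compact support this arc is a graph $\sigma=\rho'(s)$. Here $\rho:\R\to\R$ is a function with $\rho'=0$ for $s\geq\delta/2$ and with $\rho'$ a constant, equal to $1$ or $-1$, for $s\leq-\delta/2$. The corresponding isotopy of $X'$ is exact, because its flux is a multiple of the class dual to $Z$, and $Z$ bounds $X_0\cap\{H\leq c\}$.

The Lagrangian so obtained is the image of $X$ under the time-one map of $\rho(H-c)$, applied inside $B$ only. This flow preserves $B$ and moves only the compact part $X_0\cap\{H\leq c+\delta\}$ of $X\cap B$. So it defines an exact isotopy of $X$ through embedded Lagrangians. Hence $X'\simeq X$, and $Y\sim X\sim\Theta^2F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} a)]
Apply Proposition \ref{spin} with $F=L$, $H=a_{n+1}$ and $c=1$. Then $Z=L\times(T^2\cap\Delta)$ and $Y=L\times T^2$.
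\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $1\leq k\leq n-2$, Theorem \ref{general} a) and Lemma \ref{tubes} a) give
\[
T^n_{k+2}=\Theta^{n-k-2}(T^k\times T^2)\sim\Theta^{n-k}T^k=T^n_k .
\]
Call $L\in\LL_n$ \emph{standard} if $L\sim T^n_k$ for some $k$. Then $d_L=k$ mod 2, so two standard Lagrangians of the same dimension are cobordant if and only if their parities agree. By Lemma \ref{tubes}, standard Lagrangians are closed under products and under $\Theta$.

By Lemma \ref{list} it remains to show that $Y(\nu)$ is standard when $\nu$ has a positive entry and all $\nu_j\geq-1$. We use induction on $n$, the case $n=1$ being clear. Let $p$ be the number of entries equal to $-1$.

\medskip
\emph{The case $p=0$.} An entry $\nu_j=0$ splits off a factor $S^1$, so we may assume that $n\geq2$ and all $\nu_j>0$. We show that $Y(\nu)$ comes from a null tube over $T_\nu$.

Choose $e\in\Z^n$ with $\nu\cdot e=1$, and write $\theta=q+\varphi e$ with $q\in T_\nu$. Put $\chi(q)=\one\cdot q\in\R/\Z$ and $b=\one\cdot e$. For $q\in T_\nu$ and small $\zeta\in\C$ let $\iota(q,\zeta)$ be the point with $a=r\one+t\nu$ and $\theta=q+\varphi e$, where
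\[
r=\pi|\zeta|^2,\qquad(t+rb-1)+i\varphi=e^{-2\pi i\chi(q)}\zeta .
\]
This is an embedding. We have $\iota^*\lambda=r\,d\chi+(t+rb)\,d\varphi$. Up to exact forms the second term equals $\lambda_\zeta-r\,d\chi$, where $\lambda_\zeta$ is the form $\lambda$ in the variable $\zeta$. So $\iota^*\lambda-\lambda_\zeta$ is exact.

The torus $\epsilon^{-1}\iota(T_\nu\times\epsilon S^1)$ lies in $\{a\in\one+\R\nu\}$, is $T_\nu$-invariant, and covers a contractible curve enclosing area 1. So it is $Y(\nu)$. As it is monotone and $\lambda$ is exact on the loops in $T_\nu$, their Maslov indices vanish. Thus $\iota$ is a tube and $Y(\nu)\simeq T_\nu*S^1$.

The tube is equivariant:
\[
\iota(q+q',e^{2\pi i\chi(q')}\zeta)=q'\cdot\iota(q,\zeta).
\]
So in the invariant trivialization of $TT_\nu$ its frame is $q\mapsto E(q)A_0E'(q)$. Here $A_0$ is constant, $E$ and $E'$ are homomorphisms to $U(n)$, and $E'$ acts only on the summand $\C$. Split $T_\nu=\R/\Z\times T'$, write $q=(q_1,q')$, and put $N=\D\times T'$. In the product trivialization of $TN$ the frame on $\partial N$ is
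\[
E(q')\,\big[E(q_1)A_0E'(q_1)R(q_1)\big]\,E'(q').
\]
The rotation $R(q_1)\in SO(2)$ compares the two trivializations of $T\D$ along $\partial\D$. The determinant of the loop in brackets has degree zero, because the Maslov class vanishes. So this loop bounds a disk in $U(n+1)$. This extends the frame over $N$, and the Maslov class still vanishes since $H_1(\partial N)\to H_1(N)$ is onto. The tube is therefore null, and $Y(\nu)\sim\Theta^{n-1}S^1$ by Lemma \ref{tubes}.

\medskip
\emph{The case $p=1$.} Over the end $t=1$ of $I_\nu$ exactly one coordinate vanishes, and $T_\nu$ acts freely there. Adding this point to the cylinder gives a smooth open disk of area greater than 1. In this disk $\gamma$ is isotopic to $\{t=0\}$ through curves enclosing area 1. The preimages are monotone, so $Y(\nu)\simeq T^n$.

\medskip
\emph{The case $p\geq2$.} Order the coordinates so that $\nu=(g\nu',-1,-1)$, with $g\geq1$ and $\nu'\in\Z^{n-2}$ primitive. The vector $\nu'$ again has a positive entry and no entry below $-1$. We mark the coordinates of $\C^{n-2}$ with a prime.

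The slice $\{\theta_{n-1}+\theta_n=0\}$ of $Y(\nu)$ consists of the points $(z',w,\bar w)$ with
\begin{equation}\label{slice}
a'=\one+gt\nu',\qquad(t,g\,\nu'\cdot\theta')\in\gamma,\qquad\pi|w|^2=1-t .
\end{equation}
The map $(t',\varphi')\mapsto(t'/g,g\varphi')$ preserves the area form and is a $g$-fold covering over $I_\nu\times\R/\Z$. So the first two conditions in (\ref{slice}) define $g$ disjoint copies of $Y(\nu')$. Let $F$ be one of them.

Choose $\xi'\in\Z^{n-2}$ with $\xi'\cdot\nu'=1$, and put $\xi=(\xi',g,0)$ and $c=\xi\cdot\one$. On $F\times\Delta$ we have
\[
H-c=g\,(t+\pi|w|^2-1),
\]
and $t$ is bounded with $t<1$ on $F$. So conditions a) and b) of Proposition \ref{spin} hold, and $Z$ is the component of the slice (\ref{slice}) over $F$.

Since $\xi\cdot\nu=0$, the action $\phi_\sigma$ preserves $Y(\nu)$. It increases $\theta_{n-1}+\theta_n$ by $g\sigma$. Hence the orbit of a point of $Y(\nu)$ meets the slice transversely, at $g$ values of $\sigma$. The map $\phi_{1/g}$ increases $\nu'\cdot\theta'$ by $1/g$, so it permutes the $g$ components of the slice cyclically. Thus exactly one of these values of $\sigma$ gives a point of $Z$. This is condition c), with $Y=Y(\nu)$. We conclude that $Y(\nu)\sim\Theta^2Y(\nu')$, which is standard by induction.
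\end{proof}

\subsection{Proofs of Theorem \ref{general} b), c) and Theorem \ref{nonor}}
Here we join two null-cobordisms by a surgery.

\begin{prop}\label{cross}
If $L,L'\in\LL_n$ meet cleanly in a non-empty connected set, then $\Theta L\sim\Theta L'$.
\end{prop}

\begin{proof}
We may assume $L\neq L'$. The suspensions meet cleanly in $Z\cong S^1\times(L\cap L')$. By Lemma \ref{tubes} they have null-cobordisms $U$ and $U'$. Apply area-preserving maps of $\R^2$ to put the compact part of $U$ over a disk on the right, and that of $U'$ over a disk on the left. Let the end of $U$ run to the left, passing above the left disk. Let the end of $U'$ run to the right, passing above the right disk. We can arrange that the projections of $U$ and $U'$ meet in a single point, where the two ends cross transversely.

Then $U$ and $U'$ meet cleanly along a copy of $Z$, of codimension at least 2. The surgery $U\#_ZU'$ is a connected cobordism between $\Theta L$ and $\Theta L'$. Its neck is connected, so its first homology is generated by loops in $U$ and in $U'$. Hence it is monotone and orientable.
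\end{proof}

\begin{proof}[Proof of Theorem \ref{general} b)]
The Lagrangian subspace $\Delta_n=\{(z,\bar z)\}\subset\C^{2n}$ meets $L\times\bar L$ cleanly in a copy of $L$. By Example \ref{real} there is a tube of dimension $2n$ such that $K*S^1$ agrees with $\Delta_n\times S^1$ in a ball containing $L\times\bar L\times S^1$. These two Lagrangians then meet cleanly in a copy of $L\times S^1$. Proposition \ref{cross} and (\ref{rules}) give
\[
L\times\bar L\times T^2_1\sim\Theta(L\times\bar L\times S^1)\sim\Theta(K*S^1)\sim\Theta^{2n+1}S^1=T^{2n+2}_1.\qedhere
\]
\end{proof}

The last two statements use a twisted product built from the Legendrian lift of $L$. Products of a Legendrian with a curve in the symplectization were used in a similar way by Mohnke \cite{Mo}.

Let $L\in\LL_n$, and let $k\geq1$ be such that $2k$ divides $\mu_L$. Then $\lambda|_L=k\,d\tau$ for a map $\tau:L\to\R/\Z$, and $\mu_L=2k[\tau]$. Let $\xi\in\Z^m$ have non-negative entries with sum $k$. Let $\phi_\sigma$ be the circle action on $\C^m$ generated by $H=\xi\cdot a$, and put $P=\{H>0\}$. Define
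\[
\Psi:L\times P\to\C^n\times\C^m,\qquad\Psi(w,z)=\big(r(z)\,w,\ \phi_{-\tau(w)}z\big),\qquad r=\sqrt{H/k}.
\]
For $X\subset P$ we write $L\ltimes X=\Psi(L\times X)$.

\begin{lemma}\label{twist}
The map $\Psi$ is an embedding, and $\Psi^*\lambda=\lambda|_P$. Moreover:
\begin{enumerate}
\item[a)] If $X\in\LL_m$ lies in $P$, then $L\ltimes X\in\LL_{n+m}$. A Hamiltonian isotopy of $X$ within $P$ induces one of $L\ltimes X$.
\item[b)] $L\ltimes T^m=L\times T^m$.
\item[c)] If a tube over $K$ has image in $P$, then $L\ltimes(K*F)=(L\times K)*F$ for a tube over $L\times K$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\Psi(w,z)$ we recover in turn $H(z)$, $w$ and $z$, so $\Psi$ is injective with continuous inverse. The first component pulls $\lambda$ back to $H\,d\tau$, and the second pulls it back to $\lambda|_P-H\,d\tau$.

Let $R$ be the vector field generating $\phi_\sigma$. For $0\leq s\leq1$ consider the linear maps
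\[
(\dot w,\dot z)\mapsto\Big(r\dot w+s\,dr(\dot z)\,w,\ \phi_{-\tau(w)}\big(\dot z-s\,d\tau(\dot w)R\big)\Big).
\]
For $s=1$ this is $d\Psi$. Each of these maps is injective. Indeed, in the kernel $\dot z$ is a multiple of $R$, so $dr(\dot z)=0$, and then $\dot w=0$ and $\dot z=0$. Each of them pulls $\omega$ back to $\omega|_P$, because the mixed terms are $s$ times those of $\Psi^*\omega$, which vanish.

So $\Psi$ is an embedding, and the Gauss map of $L\ltimes X$ is homotopic to $T_wL\oplus\phi_{-\tau(w)}T_zX$. Its Maslov class is $\mu_L+\mu_X-2k[\tau]=\mu_X$. This proves a).

Part b) holds because $T^m$ is $\phi$-invariant and $r=1$ on it. For c) take the tube $\Psi\circ(\mathrm{id}\times\iota)$, and note that $\Psi(w,\epsilon z)=\epsilon\Psi(w,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} c)]
Let the minimal Maslov number be $2k$, with $k\geq2$. We use $m=3$ and $\xi=(k-1,1,0)$. The complement of $P$ is then the axis $\{0\}\times\C\subset\C^2\times\C$. The point of the hypothesis is that this has real codimension 4, so the plane $\Delta$ can be pushed off it.

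Take a convex surface $K\subset\R^2\times\R$ which meets the vertical axis in two points, one of them the origin, and which is horizontal near both. Form the tube of Example \ref{real}, and apply a unitary map of $\C^2$ taking $\R^2$ to $\Delta$. Near the two points the tube lies in $\Delta\times\C$. The rest of $K$ stays away from the axis.

Let $v=(0,1,0)$. For $s\neq0$ the plane $\Delta+(0,s)$ misses the origin. So there is $s_0>0$ such that, for all small $\epsilon$, the Lagrangian $X=K*S^1$ satisfies
\[
X+sv\subset P\qquad\text{for }0<s\leq s_0/\epsilon .
\]
For $s=s_0/\epsilon$ this Lagrangian comes from the tube translated by $s_0v$, whose image lies in $P$ once $B$ is small. Lemma \ref{twist} gives
\[
L\ltimes(X+v)\simeq(L\times K)*S^1 .
\]
Also $T^3+sv\subset P$ for every $s$, since $a_1=1$ there. So $L\ltimes(T^3+v)\simeq L\times T^3$.

For small $\epsilon$ the Lagrangians $T^3+v$ and $X+v$ meet cleanly in a translate of $(T^2\cap\Delta)\times S^1$. As $\Psi$ is an embedding, their twisted products with $L$ also meet cleanly in a connected set. Proposition \ref{cross} and (\ref{rules}) give
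\[
L\times T^2\times T^2_1\sim\Theta(L\times T^3)\sim\Theta\big((L\times K)*S^1\big)\sim\Theta^{n+3}S^1=T^{n+4}_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonor}]
We use $k=m=1$, so $P=\C^*$. Let $\gamma_1=S^1$. Let $\gamma_2$ bound a disk of area 1 in $\C^*$ and meet $\gamma_1$ transversely in two points. The two disks then overlap in a lens, and we choose its area to be slightly larger than $1/2$.

Put $A_j=\Theta(L\ltimes\gamma_j)$. By Lemma \ref{twist} b) we have $A_1\sim L\times T^2_1$. The curve $\gamma_2$ is Hamiltonian isotopic in $\C^*$ to a distant round circle, which comes from a tube over a point. So $A_2\sim T^{n+2}_1$, by Lemma \ref{twist} c) and (\ref{rules}).

Place null-cobordisms $U_1$ and $U_2$ of $A_1$ and $A_2$ as in the proof of Proposition \ref{cross}. Their ends lie over plane curves $\ell_1$ and $\ell_2$ which cross once. The embedding $\Psi$ and the embedding defining $\Theta$ give a coisotropic submanifold
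\[
(S^1\times L)\times\R^2\times\C^*
\]
with leaves $S^1\times L$. Near the crossing, $U_j$ is the preimage of the surface $\ell_j\times\gamma_j\subset\R^2\times\C^*$. These two surfaces meet transversely in two points, the corners of the lens.

Near each corner choose product Darboux coordinates in which the surfaces are $\R^2$ and $i\R^2$, and the lens is a quadrant of the second complex coordinate line. Insert Polterovich's handle $\{c(t)\,e:e\in S^1\subset\R^2\}$, where the curve $c$ rounds the corner inside that quadrant. Choose the two handles so that the rounded lens has area exactly $1/2$. Taking preimages we obtain a connected embedded cobordism $V$ between $A_1$ and $A_2$.

Both necks of $V$ are connected. So $H_1(V)$ is generated by loops in $U_1$, loops in $U_2$, and the boundary $\beta$ of the rounded lens, taken at a fixed point of the leaf. We compute the Maslov index of $\beta$, oriented counterclockwise. Along $\beta$ the tangent plane of the surgered surface is the sum of the tangent line of $\beta$ and a line in the factor $\R^2$. The first line turns by $2\pi$. The second is constant away from the handles and equals $c(t)\R$ on each handle, where it turns by $-\pi/2$. The directions of the leaf extend over the lens and contribute nothing. Hence
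\[
\mu(\beta)=2-1=1,\qquad\int_\beta\lambda=\tfrac12 .
\]
So $V$ is monotone and non-orientable. Concatenating it with the cobordisms $A_1\sim L\times T^2_1$ and $A_2\sim T^{n+2}_1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arn} V.~I. Arnol'd, \emph{Lagrange and Legendre cobordisms I, II}, Funct. Anal. Appl. 14 (1980), 167--177, 252--260.
\bibitem{Aud} M. Audin, \emph{Quelques calculs en cobordisme lagrangien}, Ann. Inst. Fourier 35 (1985).
\bibitem{ALP} M. Audin, F. Lalonde, L. Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, in: Holomorphic curves in symplectic geometry, Birkh\"auser, 1994.
\bibitem{Au} D. Auroux, \emph{Infinitely many monotone Lagrangian tori in $\R^6$}, Invent. Math. 201 (2015).
\bibitem{BC1} P. Biran, O. Cornea, \emph{Lagrangian cobordism I}, J. Amer. Math. Soc. 26 (2013), 295--340.
\bibitem{BC2} P. Biran, O. Cornea, \emph{Lagrangian cobordism and Fukaya categories}, Geom. Funct. Anal. 24 (2014).
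\bibitem{Bi} M.~R. Bisgaard, \emph{Topology of (small) Lagrangian cobordisms}, Algebr. Geom. Topol. 19 (2019), 701--742.
\bibitem{Br} J. Brendel, \emph{Local exotic tori}, preprint, 2023.
\bibitem{Ch96} Yu.~V. Chekanov, \emph{Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. 223 (1996).
\bibitem{Ch97} Yu.~V. Chekanov, \emph{Lagrangian embeddings and Lagrangian cobordism}, in: Topics in singularity theory, Amer. Math. Soc. Transl. Ser. 2, 180 (1997).
\bibitem{CS} Yu. Chekanov, F. Schlenk, \emph{Notes on monotone Lagrangian twist tori}, Electron. Res. Announc. Math. Sci. 17 (2010).
\bibitem{CM} P.~E. Conner, D. Montgomery, \emph{Transformation groups on a $K(\pi,1)$, I}, Michigan Math. J. 6 (1959).
\bibitem{El} Y. Eliashberg, \emph{Cobordisme des solutions de relations diff\'erentielles}, S\'eminaire sud-rhodanien de g\'eom\'etrie I, Hermann, 1984.
\bibitem{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the h-principle}, Amer. Math. Soc., 2002.
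\bibitem{EK} J.~D. Evans, J. K\k{e}dra, \emph{Remarks on monotone Lagrangians in $\C^n$}, Math. Res. Lett. 21 (2014).
\bibitem{Ha} L. Haug, \emph{Lagrangian antisurgery}, Math. Res. Lett. 27 (2020).
\bibitem{Hi} J. Hicks, \emph{Wall-crossings from Lagrangian cobordisms}, Algebr. Geom. Topol. 24 (2024).
\bibitem{MW} C.~Y. Mak, W. Wu, \emph{Dehn twist exact sequences through Lagrangian cobordism}, Compos. Math. 154 (2018).
\bibitem{Mo} K. Mohnke, \emph{Holomorphic disks and the chord conjecture}, Ann. of Math. 154 (2001).
\bibitem{Po} L. Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991).
\end{thebibliography}
\end{document}
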